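# On closed-form solutions for neutrino propagation in matter

Claude

*Autonomous unpublished manuscript*

We determine when the series of nested integrals for two-family neutrino oscillations in matter can be summed to a finite formula. For a non-constant analytic density this is possible at all energies only if sin²θ is 1/4, 1/3, 1/2, 2/3 or 3/4, and each of these values occurs. For the four non-maximal angles we give new periodic profiles whose amplitudes contain a single elliptic integral. We also find the corresponding condition for any number of families.

## I. Introduction

Oscillations in matter [1] have an elementary solution for constant or piecewise constant density [2]. For a continuously varying density, Fishbane and Gasiorowicz [3] wrote the amplitude as an infinite series of nested integrals, and later general treatments also use infinite expansions [4]. The linear, exponential, tanh and 1/t profiles lead to functions of hypergeometric type [5]. Finite formulas can be had by tailoring the profile to one energy [6], and at all energies when the mixing is maximal [7]. Here we find all the mixing angles at which a finite formula can hold at every energy.

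We first set the notation. Let $A(t)=\sqrt2G_FN_e(t)$, let $0<\theta<\pi/2$, and put

$$x=-\frac{\delta m^2}{2E},\qquad C=\cos2\theta,\qquad S=\sin2\theta,\qquad I(t)=\int_0^tA\,dt'.$$

In the mass basis, with an overall phase removed, the evolution matrix obeys

$$i\dot\Psi=H\Psi,\qquad H=\tfrac12(x+CA)\sigma_3+\tfrac12SA\sigma_1,\qquad\Psi(0)=1.\tag{1.1}$$

The flavor amplitude is $T=V\Psi V^\dagger$, where $V$ is the mixing matrix. The result of Ref. 3 is

$$\Psi=e^{-\frac i2(xt+CI)\sigma_3}\sum_{n\ge0}(-i)^n\int_{t>t_1>\dots>t_n>0}P(t_1)\cdots P(t_n)\,d^nt,\tag{1.2}$$

where $P$ is off-diagonal, with $P_{12}=P_{21}^*=\tfrac12SAe^{i(xt+CI)}$.

We say that the amplitude has a *closed form* at a given energy if it can be built from $A$, its derivatives and constants by finitely many algebraic operations, exponentiations and indefinite integrations. This is Liouville's notion of solution by quadratures. It allows integrals nested to any finite depth, so every truncation of Eq. (1.2) is an expression of this kind.

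Our results involve two families of profiles,

$$\dot A^2=-\tfrac19A^4+2\gamma A+\varepsilon,\tag{1.3a}$$

$$\dot A^2=-\tfrac1{16}A^4+\varepsilon,\tag{1.3b}$$

with real constants $\gamma$ and $\varepsilon$. We prove the following.

1. If $3\sin^2\theta$ is an integer, every non-constant real solution of Eq. (1.3a) gives a closed form at all energies. If $4\sin^2\theta$ is an integer, the same holds for Eq. (1.3b).
2. Conversely, let $A$ be real, analytic and non-constant on an interval, with a closed form at uncountably many energies. Then $3\sin^2\theta$ or $4\sin^2\theta$ is an integer. If $\sin^2\theta$ is 1/4 or 3/4, then $A$ must obey Eq. (1.3b).
3. Consider any number of families, with the potential acting only on $\nu_e$ and at least two of the $V_{ei}$ nonzero. A non-constant analytic profile with a closed form for all energies and all mass spectra exists if and only if the $|V_{ei}|^2$ are all multiples of 1/3 or all multiples of 1/4.

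Our tools come from soliton theory. The link between quadratures and "finite-gap" potentials goes back to Drach [8], and Yagasaki [9] established a version for Zakharov–Shabat systems with decaying potentials. Gesztesy and Weikard [10] characterized the elliptic finite-gap potentials of such systems by single-valuedness of the solutions. These criteria concern a general complex potential. In Eq. (1.2), one real function fixes both the modulus and the phase of $P_{12}$, and that constraint selects the angles. To our knowledge, the list of angles and the solutions with non-maximal mixing are new.

## II. Passage through a medium of elliptic density

We look for an invariant in the sense of Lewis and Riesenfeld [11], that is, a matrix $L=SX\sigma_1+SY\sigma_2+Z\sigma_3$ with $\dot L=-i[H,L]$. In components,

$$\dot X=-(x+CA)Y,\qquad\dot Y=(x+CA)X-AZ,\qquad\dot Z=S^2AY.\tag{2.1}$$

The quantity $Q=S^2(X^2+Y^2)+Z^2$ is constant, and the evolution carries eigenvectors of $L(0)$ into eigenvectors of $L(t)$. One eigenvector is $(1,\rho)$, with

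$$\rho=\frac{S(X+iY)}{Z+\sqrt Q}.\tag{2.2}$$

Unitarity fixes the norm of the corresponding solution, and the first row of Eq. (1.1) fixes its phase. As long as the denominator in Eq. (2.2) is nonzero, we obtain

$$\Psi(t)=U(t)e^{-i\chi(t)\sigma_3}U(0)^\dagger,\qquad U=\frac1{\sqrt{1+|\rho|^2}}\begin{bmatrix}1&-\rho^*\\\rho&1\end{bmatrix},\tag{2.3a}$$

$$\chi(t)=\frac12\int_0^t\left(x+CA+\frac{S^2AX}{Z+\sqrt Q}\right)dt'.\tag{2.3b}$$

For constant density we may take $(X,Y,Z)=(A,0,x+CA)$. Then $\chi=t\sqrt Q/2$, which is the result of Ref. 1.

**Solution of the equations for the invariant.** Suppose that

$$\dot A^2=R(A)\equiv-A^4/s^2+2\gamma A+\varepsilon,\tag{2.4}$$

with $s$ left free for now. Primes will denote derivatives with respect to $A$. We try $Y=\dot A\,h''(A)$, where $h=\sum_{m\ge1}h_mA^{m+1}$ is a polynomial. The first and third of Eqs. (2.1) give

$$X=X_0-xh'-C(Ah'-h),\qquad Z=Z_0+S^2(Ah'-h),\tag{2.5}$$

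with constants $X_0$ and $Z_0$. The second becomes

$$Rh'''+\tfrac12R'h''+(A^2+2CxA+x^2)h'-(A+Cx)h=xX_0+(CX_0-Z_0)A.$$

The terms of order $A^0$ and $A^1$ fix the two constants. The terms of order $A^{m+1}$, $m\ge1$, require

$$\begin{aligned}&(m-1)\Big(1-\frac{m^2}{s^2}\Big)h_{m-1}+(2m+1)Cx\,h_m+(m+2)x^2h_{m+1}\\&\qquad+(m+2)(m+3)\big[(2m+3)\gamma h_{m+2}+(m+4)\varepsilon h_{m+3}\big]=0.\end{aligned}\tag{2.6}$$

For $s=3$ these equations are solved by $h\propto A^3-9CxA^2$, provided $C^2=1/9$. This condition does not involve the energy. For $C=1/3$, that is $\sin^2\theta=1/3$, we find

$$\begin{aligned}X&=x^3A-\tfrac13x^2A^2-\tfrac19xA^3-\gamma x+\varepsilon,\\Y&=x(A-x)\dot A,\\Z&=x^4-\tfrac49x^2A^2+\tfrac8{27}xA^3-\tfrac{10}3\gamma x+\tfrac13\varepsilon,\\Q&=\big(x^4-\tfrac{10}3\gamma x+\tfrac13\varepsilon\big)^2+\tfrac89\big[(\varepsilon-\gamma x)^2+\varepsilon x^4\big].\end{aligned}\tag{2.7}$$

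For $s=4$ and $\gamma=0$ there is a quartic $h$ when $C^2=1/4$. For $C=1/2$, that is $\sin^2\theta=1/4$, it gives

$$\begin{aligned}X&=x^3A-\tfrac12x^2A^2+\tfrac3{32}A^4+\tfrac32\varepsilon,\\Y&=-\big(x^2-\tfrac32xA+\tfrac34A^2\big)\dot A,\\Z&=x^4-\tfrac38x^2A^2+\tfrac38xA^3-\tfrac9{64}A^4+\tfrac94\varepsilon,\\Q&=(x^4+3\varepsilon)\big(x^4+\tfrac94\varepsilon\big).\end{aligned}\tag{2.8}$$

Both sets can be checked by substitution in Eqs. (2.1). The cases $\sin^2\theta=2/3$ and $3/4$ follow from the symmetry $(C,x,Y,Z)\to-(C,x,Y,Z)$.

Equations (2.3) now sum the series (1.2). Since $dt=\pm dA/\sqrt R$, the phase $\chi$ is an elliptic integral. The denominator in Eq. (2.2) can vanish only where $X=Y=0$, which happens for at most finitely many $x$. The argument at the end of this section covers those values too.

*An example*: Choose any two densities $0\le A_-<A_+$ and set

$$18\gamma=(A_++A_-)(A_+^2+A_-^2),\qquad9\varepsilon=-A_+A_-(A_+^2+A_+A_-+A_-^2).$$

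Equation (1.3a) then describes a smooth profile that oscillates between $A_-$ and $A_+$ with some period $\ell$. Let $\sin^2\theta=1/3$, and let the beam start where the density has an extreme value $A_0$. After $n$ periods, Eq. (2.3a) reads $\Psi=\cos n\chi(\ell)-i\sin n\chi(\ell)\,L(0)/\sqrt Q$. The part of $L(0)$ that changes flavor has magnitude $S|Z-CX|$, so

$$P(\nu_e\to\nu_\mu)=\frac{8x^2\,(3x^3-A_0x^2-A_0^2x+A_0^3-9\gamma)^2}{81\,Q}\,\sin^2n\chi(\ell).\tag{2.9}$$

This is exact for any depth of modulation. The prefactor equals one only where the quartic $S^2X+CZ$ vanishes, so there are at most four resonant energies.

The solution of Eq. (1.3b) is $A=A_0\,\mathrm{cn}(A_0t/\sqrt8)$, with modulus $1/\sqrt2$. Between two zeros it describes a body whose density falls to zero at both surfaces.

**Any number of families.** Let $s$ be 3 or 4, let $A$ obey the corresponding Eq. (1.3), and suppose that the numbers $n_i=s|V_{ei}|^2$ are integers. Mass states with $n_i=0$ decouple. Write the other mass amplitudes as $V_{ei}^*y_i$, and list each $y_i$ a total of $n_i$ times. The problem becomes a subsystem of

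$$\dot y=(\Lambda+uJ)y,\qquad u=-iA/s.\tag{2.10}$$

Here $J$ is the $s\times s$ matrix of ones, and $\Lambda$ is diagonal with entries $\mu_i=-im_i^2/2E$. The function $u$ is elliptic. At each pole, with local coordinate $\tau$, Eq. (1.3) gives $u=\pm1/\tau+b\tau^{s-1}+\dots$.

We claim that all solutions of Eq. (2.10) are meromorphic. The exponents at a pole are $0$ and $\pm s$, so a logarithm can enter only at step $s$ of the Frobenius recursion. Its coefficient is a polynomial of weight $s$, where $\Lambda$ has weight 1 and $b$ has weight $s$. It is therefore the sum of its values at $\Lambda=0$ and at $b=0$.

The first value vanishes because $\exp(J\int u\,dt)$ is single-valued. For the second we may take $u=\pm1/\tau$ exactly. With the upper sign and distinct $\mu_i$, an integration by parts shows that

$$y_i=\oint\frac{e^{\zeta\tau}\,d\zeta}{(\zeta-\mu_i)\prod_l(\zeta-\mu_l)}$$

is a solution. Contours around the separate $\mu_l$ give $s$ independent entire solutions, so there is no logarithm. This extends to coincident $\mu_i$ by continuity. The lower sign follows by taking the inverse transpose and replacing $\Lambda$ by $-\Lambda$. The claim is proved.

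We now use Picard's classical argument (see Ref. 10). Translation by the two periods multiplies a fundamental matrix by two commuting constant matrices, which have commuting logarithms. Let $\sigma_W$ be the Weierstrass sigma function. By Legendre's relation there are commuting matrices $B_1$, $B_2$ for which $e^{B_1t}\sigma_W(t+B_2)/\sigma_W(t)$ has the same multipliers. The fundamental matrix is therefore

$$(\text{a matrix of elliptic functions})\times e^{B_1t}\,\frac{\sigma_W(t+B_2)}{\sigma_W(t)}.\tag{2.11}$$

With $B_2$ in Jordan form, the entries involve only elliptic functions, their integrals, and exponentials of such integrals. This is a closed form for all masses and energies. It proves statement 1 and the sufficiency in statement 3. In particular, Eq. (1.3a) solves the three-family problem with $|V_{ei}|^2=1/3$ and arbitrary masses.

The necessity in statement 3 follows from statement 2. Making all masses but $m_i$ equal leaves a two-family problem with $\sin^2\theta=|V_{ei}|^2$. Each $|V_{ei}|^2$ is thus a multiple of 1/3 or of 1/4. Positive numbers of both kinds cannot add up to one.

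## III. Restriction on the mixing angle

We turn to statement 2 and assume its hypothesis, with $t=0$ inside the interval. A polynomial in $A$ and its derivatives with constant coefficients will be called *local*. We give both $A$ and $d/dt$ weight one.

Put $w=-iA$, $z=-ix$ and $\kappa=S^2/4$. Write the ratio of the lower to the upper component of a solution as $\rho=\sqrt\kappa\,r$. Then

$$\dot r=w-(z+Cw)r-\kappa wr^2.\tag{3.1}$$

This has the formal solution $r=\sum_{n\ge1}r_nz^{-n}$, where

$$r_1=w,\qquad r_{n+1}=-\dot r_n-Cwr_n-\kappa w\sum_{a+b=n}r_ar_b.\tag{3.2}$$

Each $r_n$ is local of weight $n$. A second formal solution is $\tilde r=-1/(\kappa r^*)$, where the star conjugates the coefficients of the series in $1/x$.

No other series in descending, possibly fractional, powers of $z$ solves Eq. (3.1). Balancing the largest terms forces the leading term to be $w/z$ or $-z/\kappa w$. The difference $\delta$ of two solutions with the same leading term obeys $\dot\delta=(\mp z+\text{lower powers})\delta$, and so vanishes.

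**Existence of a polynomial invariant.** Let $K$ be the field generated over $\mathbb C$ by $A$ and its derivatives. Kolchin's theorem [12] says that if a linear system is solvable by quadratures, the identity component of its differential Galois group is solvable and leaves a line of solutions invariant. Hence, at each of our energies, Eq. (3.1) has a solution algebraic over $K$.

Clear the denominators in its minimal polynomial. We get a polynomial $p(r)$ of some degree $n\ge1$, with local coefficients of weight at most some $m$, which divides its own derivative along Eq. (3.1). One pair $(n,m)$ must serve for infinitely many $x$. For this pair, divisibility is a set of algebraic equations in $x$ and the finitely many constants in $p$, subject to a nonzero leading coefficient. A system of this type that is solvable for infinitely many $x$ is solvable in algebraic functions of $x$. Any root of the resulting $p$ solves Eq. (3.1) and is algebraic over $K(x)$, with $x$ now an indeterminate.

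The Puiseux expansion of this root at $x=\infty$ is $r$ or $\tilde r$. By conjugation both are algebraic. The matrix

$$\hat L=\frac1{1+\rho\rho^*}\begin{bmatrix}1-\rho\rho^*&2\rho^*\\2\rho&\rho\rho^*-1\end{bmatrix}=\sigma_3+O(1/x)\tag{3.3}$$

has eigenvalues $\pm1$ on the two corresponding lines, so it is an invariant. An algebraic conjugation over $K(x)$ can only fix or interchange $r$ and $\tilde r$, and so sends $\hat L$ to $\pm\hat L$. The ratios of the entries of $\hat L$ are therefore rational in $x$. Thus $\hat L=L/\sqrt Q$, where $L=x^g\sigma_3+\dots$ has coprime polynomial entries and $L^2=Q$.

Now $\dot L+i[H,L]=(\dot Q/2Q)L$, so coprimality makes $\dot Q/Q$ a polynomial in $x$. Since $Q$ is monic, $\dot Q=0$. We have found a real solution of Eqs. (2.1) that is polynomial in $x$. By Eqs. (3.2) and (3.3) its coefficients are local. Each term of $X$ and $Z$ has an even number of derivatives, each term of $Y$ has an odd number, and

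$$X=Ax^{g-1}+\dots,\qquad Y=-\dot Ax^{g-2}+\dots.\tag{3.4}$$

Since $A$ is itself one of the coefficients, Eqs. (2.1) form an autonomous system for them. Conservation of $Q$ at every real $x$ bounds them all. Hence $A$ continues to the whole real axis, where it and each of its derivatives are bounded.

**Continuation to complex $t$.** We use the factorization method of Ref. 13. Set

$$\Phi=e^{iCI\sigma_3/2}\Psi,\qquad e_t=e^{ixt\sigma_3/2},\qquad G=\begin{bmatrix}1&-\rho^*\\\rho&1\end{bmatrix}_{t=0}.$$

By Eq. (2.2), the series $\rho$ and $\rho^*$ converge for small real $t$ and $|x|\ge x_0$, where $x_0$ is any sufficiently large radius. The columns of $G$ evolve into $(1,\rho)$ and $(-\rho^*,1)$, multiplied respectively by

$$\exp\Big[-\frac i2\int_0^t(x+CA+SA\rho)\,dt'\Big],\qquad\exp\Big[\frac i2\int_0^t(x+CA+SA\rho^*)\,dt'\Big].\tag{3.5}$$

It follows that $\Phi Ge_t=1+O(1/x)$, while $\Phi$ is entire in $x$.

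Let $\Pi_+$ and $\Pi_-$ project onto the nonnegative and negative powers of $x$ in $L^2$ of the circle $|x|=x_0$. Put $f=\Pi_+(\Phi G)$, so that $\Phi=\Pi_+(fG^{-1})$. The relation $\Pi_+(\Phi Ge_t)=1$ becomes

$$(1+\mathcal B_t)f=e_t^{-1},\qquad\mathcal B_tf\equiv\Pi_+\big[\Pi_-\big(\Pi_+(fG^{-1})\,G\big)\,e_t\big]e_t^{-1}.\tag{3.6}$$

The operator $\mathcal B_t$ is entire in $t$, and $\mathcal B_0=0$. Replacing the inner $e_t$ by its Taylor polynomial of degree $n$ gives an operator of rank at most $4n$. The singular values therefore obey $\lambda_{4n+1}\le\mathrm{const}\cdot2^{-n}e^{2x_0|t|}$.

For a trace-class operator $\mathcal B$, both $\det(1+\mathcal B)$ and $\det(1+\mathcal B)(1+\mathcal B)^{-1}$ depend analytically on $\mathcal B$ and are bounded by $\prod(1+\lambda_n)$ [14]. Here this product is $\exp O(1+|t|^2)$. Since $x_0$ is arbitrarily large, $\Phi$ is a meromorphic function of $t$ of finite order for every $x$.

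At $x=0$ we can integrate Eq. (1.1) directly:

$$\Phi_{11}=\cos^2\theta\,e^{-iI\sin^2\theta}+\sin^2\theta\,e^{iI\cos^2\theta},\qquad\Phi_{12}=\tfrac12S\big(e^{-iI\sin^2\theta}-e^{iI\cos^2\theta}\big).$$

Both exponentials are thus meromorphic of finite order. This has four consequences.

(a) *The function $w$ is meromorphic with simple poles, and for each residue $s$ the numbers $j=s\cos^2\theta$ and $k=s\sin^2\theta$ are integers.* This follows on taking logarithmic derivatives. We write

$$d=j-k=Cs,\qquad q=jk=\kappa s^2.$$

(b) *A local expression without poles is constant.* Nevanlinna's lemma [15] states that, for meromorphic $f$ of finite order, the mean of $\log^+|\dot f/f|$ on the circle of radius $|t|$ is $O(\log|t|)$. The same bound then holds for $w$, for its derivatives, and for every local expression. An entire function with this bound is a polynomial, and ours is bounded on the real axis. In particular, $A$ has at least one pole.

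(c) *Each $wr_n$ has zero residue at every pole.* Since $e^{iCI}$ and $\Phi$ are meromorphic, $\Psi$ returns to $\pm\Psi$ around a pole, with a sign independent of $x$. On a small circle about the pole the series $r$ converges for large $x$. By Eq. (3.5), $\oint wr\,dt$ takes only discrete values. It tends to zero as $x\to\infty$, so it vanishes.

(d) *$Z$ has zero residue at every pole.* The matrix $\Psi^{-1}\partial_x\Psi$ is single-valued, and its time derivative is $-\frac i2\Psi^{-1}\sigma_3\Psi$. Taking the trace with $L(0)$ shows that $Z$ has a single-valued integral.

**Behavior at the poles.** From here on we assume that $\sin^2\theta$ is not 1/2, 1/3 or 2/3. We must show that it is 1/4 or 3/4 and that Eq. (1.3b) holds. Equation (3.2) gives

$$\begin{aligned}r_2&=-\dot w-Cw^2,\\r_3&=\ddot w+3Cw\dot w+(C^2-\kappa)w^3,\\r_4&=-\dddot w-3C\dot w^2-4Cw\ddot w-(6C^2-5\kappa)w^2\dot w-C(C^2-3\kappa)w^4.\end{aligned}$$

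Up to total derivatives, then,

$$\begin{aligned}wr_1&=w^2,\qquad wr_2\simeq-Cw^3,\qquad wr_3\simeq-\dot w^2+(C^2-\kappa)w^4,\\wr_4&\simeq5Cw\dot w^2-C(C^2-3\kappa)w^5,\\wr_5&\simeq\ddot w^2-(15C^2-10\kappa)w^2\dot w^2+(C^4-6C^2\kappa+2\kappa^2)w^6.\end{aligned}$$

Insert $w=s/\tau+\sum_{n\ge1}b_n\tau^{n-1}$ and apply (c). Because $C\ne0$, the first two residues give $b_1=b_2=0$. The next three give

$$b_3\,(1+d^2-q)=0,\tag{3.7a}$$

$$b_4\,(5+d^2-3q)=0,\tag{3.7b}$$

$$b_5\,(8+15d^2-10q+d^4-6d^2q+2q^2)=0.\tag{3.7c}$$

**Equation for the density.** The local expression $F=A\ddot A-2\dot A^2$ vanishes when $A$ is a pure pole. We distinguish two cases.

*Case 1: $b_3=0$ at every pole.* Then $F$ has no poles, so by (b) it is a constant, $-2\varepsilon$. This makes $(\dot A^2-\varepsilon)/A^4$ constant, and at a pole its value is $-1/s^2$. We obtain Eq. (2.4) with $\gamma=0$. Since $A$ is real and non-constant, $\varepsilon\neq0$.

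*Case 2: $b_3\ne0$ at some pole.* At that pole $q=d^2+1$, so $j$ and $k$ are coprime. Moreover $|d|\ge2$, because $|d|=1$ would give $jk=2$ and hence an excluded angle. Every pole has integers $(mj,mk)$ for some integer $m\ne0$. The brackets in Eqs. (3.7b) and (3.7c) become

$$5-m^2(2d^2+3)\qquad\text{and}\qquad8+5m^2(d^2-2)-m^4(3d^4+2d^2-2).$$

Both are negative, so $b_4=b_5=0$ at every pole. There the function $\eta=-F/A$ is a constant plus $O(\tau^3)$. The local expression $A^2\dot\eta=\dot AF-A\dot F$ thus has no poles and equals a real constant $c$. With $v=1/A$ we have

$$\ddot v=\eta v^2,\qquad\dot\eta=cv^2.\tag{3.8}$$

Suppose $c\ne0$. Then $c\dot v=\frac12\eta^2+\mathrm{const}$, and a second integration shows that $v^3$ is a real cubic polynomial in $\eta$. On the real axis $|v|$ has a positive lower bound, because $A$ is bounded. Hence $|\dot\eta|\ge c_1(1+\eta^2)$ for some $c_1>0$. So $\eta$ runs through all real values, including a root of the cubic. At that point $v=0$, which is a contradiction.

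Therefore $c=0$ and $\eta$ is constant. Integrating $\ddot v=\eta v^2$ gives Eq. (2.4) with $\varepsilon=0$, and $\gamma\ne0$ because $A$ is real and non-constant.

**Termination of the recursion.** In both cases we can use Eq. (2.4) to eliminate higher derivatives. Each term of $Y$ has an odd number of derivatives, so $Y=\dot Ah''(A)$ with $h$ a polynomial, and Eqs. (2.5) and (2.6) apply.

Counting weights gives $h_m=O(x^{g-m-1})$ at large $x$, and Eq. (3.4) gives $h_1\sim-\frac12x^{g-2}$. The ratios $D_m=(-sx)^{m-1}h_m/h_1$ therefore stay bounded as $x\to\infty$. They obey $D_1=1$ and

$$\begin{aligned}(m+2)D_{m+1}={}&(2m+1)dD_m-(m-1)(s^2-m^2)D_{m-1}\\&-(m+2)(m+3)\big[(2m+3)\alpha D_{m+2}+(m+4)\beta D_{m+3}\big],\end{aligned}\tag{3.9}$$

where $\alpha=-\gamma/(sx^3)$ and $\beta=\varepsilon/(s^2x^4)$ are small.

Next we impose (d). Near a pole,

$$dt\propto A^{-2}\big(1-2\gamma s^2A^{-3}-\varepsilon s^2A^{-4}\big)^{-1/2}dA,$$

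while $Z=Z_0+S^2\sum_m mh_mA^{m+1}$. Setting the residue to zero gives

$$2D_4+3\beta D_8=O(\beta^2)\quad\text{in Case 1},\tag{3.10a}$$

$$D_3+3\alpha D_6=O(\alpha^2)\quad\text{in Case 2}.\tag{3.10b}$$

In Case 2, $D_3$ vanishes at zeroth order, so $s^2=5d^2+4$. To that order Eq. (3.9) gives

$$D_2=d,\quad D_4=2d(1-d^2),\quad D_5=3d^2(1-d^2),\quad D_6=d(1-d^2)(24-d^2).$$

At first order $D_2$ is unchanged and $D_3=-35\alpha D_4$. Equation (3.10b) becomes

$$d\,(1-d^2)(2-3d^2)=0.\tag{3.11}$$

This is impossible for $|d|\ge2$, so Case 2 does not occur.

In Case 1, $D_4$ vanishes at zeroth order. Since $d\ne0$, this means $3s^2=7d^2+20$. To that order

$$D_2=d,\qquad D_3=\tfrac23(d^2-1),\qquad D_5=\tfrac79(d^2-1)(4-d^2),$$

$$D_6=\tfrac{11}7dD_5,\qquad D_7=\tfrac1{21}(23d^2+385)D_5,\qquad D_8=\tfrac{13}{21}(121-d^2)\,dD_5.$$

At first order $D_2$ is unchanged, $D_3$ is shifted by $-30\beta D_5$, and

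$$D_4=-42\beta(dD_5+D_6)=-108\beta\,dD_5.$$

Equation (3.10a) becomes

$$d\,(d^2-1)(d^2-4)(13d^2-61)=0.\tag{3.12}$$

Because $d$ is a nonzero integer, $(d^2,s^2)$ is $(1,9)$ or $(4,16)$. The first pair gives $C=\pm1/3$, which we set aside above. The second gives $C=\pm1/2$, so that $\sin^2\theta$ is 1/4 or 3/4, and Eq. (2.4) is then Eq. (1.3b). This completes the proof of statement 2, and with it statement 3.

At any angle outside the five listed, the series (1.2) for a non-constant analytic density can therefore be reduced to finitely many integrations at only countably many energies. We have not determined whether Eq. (1.3a) exhausts the solvable profiles at $\sin^2\theta=1/3$ and $2/3$.
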